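# Approximating the throughput of live synchronous dataflow graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronous dataflow graphs, known in Petri net theory as weighted marked graphs, are a standard model of streaming applications and batch production. Their main performance measure is the throughput. The known exact algorithms for it take exponential time, and the known polynomial algorithms come with no bound on their error. We ask whether exponential time can be avoided when a small relative error is allowed.

We show that it can, for every live graph. The linear program derived from the marking equation gives the throughput within a factor $|T|+1$, where $T$ is the set of transitions. A local form of this bound leads to a randomized approximation scheme that runs in quasi-polynomial time. For weighted circuits we obtain a fully polynomial scheme.

## 1 Introduction

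A *synchronous dataflow graph* [12] is a network of actors that consume and produce fixed numbers of tokens at each firing. As a Petri net it is a marked graph with arc weights. An *iteration* is a smallest nonempty batch of firings that restores the marking. The *period* $\lambda$ is the long-run time per iteration when everything fires as early as possible, and $1/\lambda$ is the *throughput*.

For example, take a circuit with two transitions, where $t$ moves two tokens per firing and $u$ moves three. Both places delay their tokens by one time unit, and four tokens start in front of $t$. At times $0,1,2,3$ the net fires $tt$, $u$, $t$, $u$, and then it repeats, so $\lambda=4$. This iteration has five firings. With $k$ stages that each double the rate, an iteration has more than $2^k$.

Exact methods expand an iteration into an unweighted graph [15], explore the state space [8], or refine a partial expansion [4]. All are exponential in the worst case. Marchetti and Munier-Kordon raised the complexity of the throughput as an open problem; see the recent account by Best, Devillers, Jančar and Ošťádal [3]. In polynomial time one can compute a linear programming bound [5] and the best strictly periodic schedule, but a live net need not have such a schedule [2]. We know of no earlier subexponential algorithm that guarantees even a polynomial approximation factor for all live nets.

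We study the approximate form of the problem.

> **Given:** A live, consistent, strongly connected weighted marked graph with durations, of length $L$ with numbers in binary, and $0<\varepsilon<1$.
> **Compute:** A number between $(1-\varepsilon)\lambda$ and $(1+\varepsilon)\lambda$.

Liveness is a promise. Without it, any approximation would also decide liveness, a separate problem treated in [3].

Our main result is a randomized algorithm with running time $2^{O(\varepsilon^{-1}\log^3(L/\varepsilon))}$ (Theorem 3). So for no fixed $\varepsilon$ is the problem NP-hard, unless NP has randomized quasi-polynomial algorithms. We also obtain the factor $|T|+1$ in deterministic polynomial time (Theorem 1), and a fully polynomial randomized scheme for a class that contains all circuits (Theorem 2).

The strategy has a parallel in the work of Meyer, Esparza and Völzer on the concurrency threshold [13]. They replace the state space by the marking equation over the rationals, which is exact for unweighted marked graphs, and close the remaining gap by a limited exploration. With weights the relaxation is no longer exact. We prove that liveness keeps its error polynomial, both for a whole execution and for every window of it. This makes it sufficient to explore randomly chosen windows.

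Several tools are borrowed. The linear program is that of Campos, Chiola and Silva [5]. We use shifting as in [11], rounding as in [10], and evaluation on demand as in [14]. Section 5 is inspired by dual methods for optimal stopping, where upper bounds are improved iteratively [6] and evaluated by nested simulation [9]. The contraction estimate proved there is, to our knowledge, new.

Section 2 fixes notation, and Section 3 analyzes the linear bound. Section 4 reduces the period to a recursion on a large tree, which Section 5 solves by sampling. Section 6 concludes. Two proofs are given in the Appendix.

## 2 Preliminaries

**Weighted marked graphs.** A *net* is a directed multigraph whose vertices are the transitions $T$ and whose edges are the places $P\neq\emptyset$. Loops are allowed. A place $p$ from $t$ to $u$ has positive integer weights $w_p^+,w_p^-$, an initial marking $M_0(p)$, and a rational duration $\tau_p\ge0$. A firing of $t$ adds $w_p^+$ tokens to $p$, which become available $\tau_p$ time units later. A firing of $u$ needs and removes $w_p^-$ available tokens. Initial tokens are available at time $0$. The execution time of an actor is modeled on its output places, and a loop with one token keeps its firings from overlapping.

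A net is *live* if every transition can be enabled again from every reachable marking. It is *consistent* if some positive integer vector $q$ satisfies $w_p^+q_t=w_p^-q_u$ for every place $p$ from $t$ to $u$. The least such $q$ describes one iteration. Its entries have $O(L)$ bits and are computable in polynomial time.

**Convention:** All nets are live, consistent and strongly connected. We write $n=|P|\ge|T|$. A *circuit* is a closed walk that repeats no transition. Functions on places are extended to sets and walks by summation.

**The precedence graph.** We measure progress in iterations. For a place $p$ from $t$ to $u$ let

$$z_t=1/q_t,\qquad m_p=M_0(p)/(w_p^+q_t).$$

An *event* is a pair $(t,y)$ with *position* $y\in z_t\mathbb Z$. For $y\ge 0$ it stands for firing number $y/z_t+1$ of $t$. There is a *$p$-arc* of duration $\tau_p$ from $(t,y)$ to $(u,y')$ whenever

$$y+m_p<y'+z_u. \tag{1}$$

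For nonnegative positions, (1) says that the second firing lacks tokens in $p$ until the first has occurred. We speak of *walks* in the net and of *paths* in this graph. The graph is invariant under integer translations. It is also *monotone*: lowering the tail of an arc, or raising its head, gives another arc.

**The period.** The earliest time $\theta(t,y)$ of an event is the largest duration of a path that ends in it and has only nonnegative positions. The limit $\lambda=\lim_{y\to\infty}\theta(t,y)/y$ exists and does not depend on $t$ [1, 15].

**Lemma 1.**

- (a) If a nonempty path leads from $(t,y)$ to $(t,y')$, then $y<y'$.
- (b) Let $\omega$ be a nonempty walk from $t$ to $u$. If events $(t,y)$ and $(u,y')$ satisfy $y+m(\omega)<y'+z_u$, then a path along $\omega$ leads from the first to the second.
- (c) Every circuit $\gamma$ through $t$ has $m(\gamma)\ge z_t$.
- (d) Along a path the position never falls by more than $|T|$.

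*Proof.* (a) Translate the path to nonnegative positions. By liveness some firing sequence contains its last event, and in this sequence the tail of each arc precedes its head.

(b) At each step add $m_p$ and round down to an event. At the end raise the last head.

(c) Otherwise (b) gives a path from $(t,0)$ to itself.

(d) If a path visits a transition twice, then by (a) and monotonicity we can *erase the loop* and start the next arc at the earlier event. This does not raise the final position. After all loops are erased, fewer than $|T|$ arcs remain, and each lowers the position by less than $1$. ∎

## 3 The linear bound

Let $\mathbf N$ be the incidence matrix. At throughput $\varphi$, a place $p$ with input transition $t$ holds on average at least $\varphi\,\tau_pw_p^+q_t$ tokens. This suggests the following program over the rationals [5]:

$$\max\{\varphi \mid M=M_0+\mathbf N X,\ \ M(p)\ge\varphi\,\tau_pw_p^+q_t\text{ for all }p\}.$$

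With $x_t=X_t/q_t$ the constraints become $m_p+x_t-x_u\ge\varphi\tau_p$. These difference constraints are solvable iff $m(\gamma)\ge\varphi\,\tau(\gamma)$ for every circuit $\gamma$. So the optimum is $1/\lambda_{\mathbb Q}$, where

$$\lambda_{\mathbb Q}=\max_\gamma\ \tau(\gamma)/m(\gamma).$$

### 3.1 The linear bound is within a factor $|T|+1$

**Theorem 1.** $\lambda_{\mathbb Q}\le\lambda\le(|T|+1)\lambda_{\mathbb Q}$.

*Proof.* Following a circuit $\gamma$ for $k$ rounds from position $0$, always rounding down, takes time $k\tau(\gamma)$ and ends at a position at most $km(\gamma)$. This gives the first inequality.

Now let $\Pi$ be a path through nonnegative positions that ends at position $y$. By Lemma 1(a,d) it visits each transition $u$ at most $(y+|T|)/z_u+1$ times. Summing (1) over its arcs gives

$$m(\Pi)\le y+|T|\,(y+|T|+1).$$

The underlying walk splits into circuits and a walk without repeated places. Hence $\tau(\Pi)\le\lambda_{\mathbb Q}\,m(\Pi)+\tau(P)$. Divide by $y$ and let $y\to\infty$. ∎

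The analysis is tight. Take a circuit with all weights equal to $w$, with $2w-1$ tokens in one place and $w-1$ in each of the others. Then $\lambda=\tau(P)$, while $m(P)\to|T|+1$ as $w\to\infty$.

If $\lambda_{\mathbb Q}=0$, then $\lambda=0$. From now on we scale the durations so that $\lambda_{\mathbb Q}=1$. Then $\lambda\ge1$, so an additive error $O(\varepsilon)$ suffices. Let $g_p>0$ be the least value $m(\gamma)$ of a circuit through $p$. The scaling gives

$$\tau_p\le g_p\quad\text{for all }p. \tag{2}$$

### 3.2 A similar bound holds in every window

**Lemma 2.** Let $p$ be a place and $I$ a bounded interval. A path has at most $4n^2(|I|/g_p+1)$ many $p$-arcs whose tails have positions in $I$.

*Proof.* Let the tails be $(t,y_1),\dots,(t,y_k)$ in path order, so that $y_1<\dots<y_k$. At most $2|I|/g_p$ indices $i<k$ have $y_{i+1}-y_i\ge g_p/2$.

Consider any other $i<k$. Follow the path from $(t,y_i)$ until it first returns to $t$, and erase the inner loops. The result follows a circuit through $p$, consists of events of the original path, and ends at a position at most $y_{i+1}$. Let $u$ maximize $z_u$ on this circuit. By (1),

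$$y_{i+1}-y_i>g_p-nz_u,$$

and so $z_u>g_p/(2n)$. Each arc lowers the position by less than $z_u$, so the event of $u$ on this circuit lies within distance $nz_u$ of $I$. Charge $i$ to that event, taking $(t,y_i)$ if $u=t$.

A path repeats no event, so no event is charged twice. Each transition has at most $2n|I|/g_p+2n+1$ events that can be charged. Thus

$$k\le1+2|I|/g_p+n\,(2n|I|/g_p+2n+1)\le4n^2(|I|/g_p+1).\qquad∎$$

## 4 Decomposing the period

An *$s$-cluster* is the nonempty set of places of a strongly connected component of the subnet $\{p\mid m_p\le s\}$. Two clusters, possibly for different $s$, are nested or share no transition. An *event of* a cluster is an event of one of its transitions. By Lemma 1 and (2), an $s$-cluster $K$ has the following properties.

- **(K1)** Its transitions and places satisfy $z_t\le ns$ and $\tau_p\le ns$.
- **(K2)** If two events of $K$ have positions $y$ and $y'\ge y+ns$, then a nonempty path in $K$ leads from the first to the second.
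- **(K3)** No path between two events of $K$ lowers the position by $ns$ or more, even if it leaves $K$. Otherwise (K2) would close a cycle.

A *core* of a cluster $C$ is a cluster $K\subseteq C$ that contains all places of $C$ of positive duration. Fix $C$, a core $K$ that is an $s$-cluster, and a transition $t_K$ of $K$.

A *block* is an interval $J=[a,b)$ with $|J|\ge4ns$. Its *entry* and *exit* are the first events of $t_K$ at or after $a$ and $b$, respectively. A *$J$-path* is a path in $C$ from the entry to the exit. One exists by (K1) and (K2). Let $W(C,J)$ be the largest duration of a $J$-path. Let $\tau(\Pi,I)$ be the total duration of the arcs of a path $\Pi$ with tails in $I$.

**Lemma 3.** Let $\Pi$ be a path in $C$, let $I$ be a bounded interval, and let $J=[a,b)$ be a block.

- (a) $\tau(\Pi,I)\le4n^3(|I|+ns)$.
- (b) The events of $K$ on a $J$-path lie in $[a-ns,\,b+2ns]$, and $W(C,J)\le8n^3|J|$.
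- (c) $\tau(\Pi,J)\le W(C,J)+O(n^4s)$.

*Proof.* For (a), multiply the bound of Lemma 2 by $\tau_p\le\min(g_p,ns)$ and sum over $K$. Part (b) follows from (K1), (K3) and (a).

For (c), let $I=[a+2ns,\,b-ns]$. By (a), the set $J\setminus I$ contributes $O(n^4s)$. If $\Pi$ has arcs of $K$ with tails in $I$, take the subpath from the first such tail to the last. By (K2) it extends to a $J$-path. It contains all these arcs except the last, whose duration is at most $ns$. ∎

**Lemma 4.** Let $s\ge\max_pm_p$ and $C=K=P$. Let $\ell\ge4ns$, and let $d$ be a positive integer such that $d\ell$ is an integer. Let $\overline W$ be the mean of $W(P,[k\ell,(k+1)\ell))/\ell$ over $0\le k<d$. Then

$$\overline W\le\lambda\le\overline W+O(n^4s/\ell).$$

*Proof.* The values of the blocks repeat with period $d$. For the first inequality, concatenate optimal paths of consecutive blocks and translate by $|T|$ to make all positions nonnegative. For the second, note that a path defining $\theta(t,y)$ stays in $[0,y+|T|]$, and apply Lemma 3(c) to each block meeting this interval. ∎

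We shall also add *shortcuts* to the graph. A shortcut from $(t,y)$ to $(t,y')$, where $y<y'$, consists of all arcs from an event of $t$ at or before $y$ to an event of $t$ at or after $y'$. The next lemma is proved in the Appendix by dynamic programming.

**Lemma 5.** Add finitely many shortcuts to the graph of $C$. Then a path uses each shortcut at most once.

Further, give each place and shortcut a nonnegative weight. Suppose that every $J$-path has weight at most $w$ and at most $k$ arcs of positive weight. Then the largest weight of a $J$-path can be computed with additive error $\eta$, in time polynomial in $k$, $w/\eta$ and the length of the data.

### 4.1 Period of circuits

The *spread* of a net is $\sigma=\max_pm_p/\min\{g_p\mid\tau_p>0\}$. A circuit has $\sigma\le1$, however large its weights and iterations are.

**Theorem 2.** The period can be computed with relative error $\varepsilon$, with probability at least $2/3$, in time polynomial in $L$, $\sigma$ and $1/\varepsilon$.

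*Proof.* Apply Lemma 4 with $s=\max_pm_p$ and $\ell=\lceil4n^4/\varepsilon\rceil s$. By Lemmas 2 and 3(b), a $J$-path has $O(n^3(\sigma\ell/s+1))$ arcs of positive duration. So Lemma 5 computes $W(P,J)/\ell$ with error $\varepsilon$ within the time bound. These values lie in $[0,8n^3]$. By Chebyshev's inequality, $O(n^6/\varepsilon^2)$ random blocks determine their mean with error $\varepsilon$. The total error is $O(\varepsilon)$, and we rescale $\varepsilon$. ∎

### 4.2 Period of arbitrary nets

In general a path through one block has exponentially many timed arcs, and we need a recursion over scales. We first separate the scales by setting some durations to zero. This preserves (2), and hence Lemmas 3 and 4.

Let $B\ge4n$ be an integer and $R=\lceil(1+\log_2n)/\varepsilon\rceil$. For an even integer $j$, call a place *unstable at $j$* if it lies in a $B^{j+2}$-cluster $C$, but in no $B^j$-cluster with more than $|C|/2$ places. The even integers form $R$ classes modulo $2R$. For a class $\Gamma$, obtain $\tau^\Gamma$ from $\tau$ by setting the duration of every place that is unstable at some $j\in\Gamma$ to zero.

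**Lemma 6.** We have $(1-\varepsilon)\lambda(\tau)\le\max_\Gamma\lambda(\tau^\Gamma)\le\lambda(\tau)$. Under $\tau^\Gamma$, for each $j\in\Gamma$, every $B^{j+2}$-cluster with a place of positive duration has a core that is a $B^j$-cluster.

*Proof.* Whenever a place is unstable, its cluster appears or at least doubles. This happens at most $1+\log_2n$ times, so $\sum_\Gamma\tau^\Gamma\ge(1-\varepsilon)R\,\tau$. Each $\theta(t,y)$ is a maximum of linear forms in $\tau$ with nonnegative coefficients. Hence $\lambda$ is monotone, positively homogeneous and subadditive in $\tau$, which gives the inequalities.

The second claim holds because a cluster $C$ contains at most one $B^j$-cluster with more than $|C|/2$ places. ∎

Fix a class with $\tau^\Gamma\ne0$ and use these durations. Choose consecutive members $j_0<\dots<j_h$ of $\Gamma$ such that $B^{j_0+2}$ is smaller than every positive $m_p$, and $B^{j_h}\ge\max(1,\max_pm_p)$. This is possible with $h=O(L)$. Put

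$$s_i=B^{j_i},\qquad\ell_i=Bs_i,\qquad S_i=B^2s_i.$$

Note that $S_{i-1}\le s_i$, and that there are no $S_0$-clusters, by Lemma 1(c).

**The tree.** A *node of level $i$*, for $1\le i\le h$, is a pair $v=(C,J)$, where $C$ is an $S_i$-cluster with a place of positive duration and $J=[k\ell_i,(k+1)\ell_i)\subseteq[0,\ell_h)$ for an integer $k$. We define $W(v)=W(C,J)$ using the core given by Lemma 6.

The *children* of $v$ are the nodes $(C',J')$ of level $i-1$ with $C'\subseteq C$ and $J'\subseteq J$. There are at most $D=nB^{2R}$ of them. The root is $v_0=(P,[0,\ell_h))$.

Call a place of $C$ *outer* if it lies in no $S_{i-1}$-cluster. An outer place has $g_p>S_{i-1}$. The *reduced graph* of $v$ has the arcs of $C$, with weight $\tau_p$ for outer places and $0$ for the others. It also has one shortcut for each child, from the child's entry to its exit.

Each $J$-path of the reduced graph defines an *option* $(r,A)$, where $r$ is the weight of its ordinary arcs and $A$ is the set of children whose shortcuts it uses. For a real function $X$ on nodes put

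$$F_v(X)=\max_{(r,A)}\Big(r+\sum_{c\in A}X(c)\Big).$$

Define $V$ from the leaves upwards by $V(v)=F_v(V)$.

**Lemma 7.** Every node $v$ of level $i$ satisfies $F_v(W)\le W(v)\le F_v(W)+O(n^6\ell_i/B)$.

The proof is in the Appendix. By Lemma 2 a path leaves the clusters of the children only rarely, so little is lost by cutting its stays there into whole blocks.

**Proposition 1.** We have $0\le V\le W$ and $|V(v_0)/\ell_h-\lambda(\tau^\Gamma)|=O(Ln^7/B)$.

*Proof.* Lemma 7 and induction give $0\le V\le W$ and

$$(W-V)(v)\le O(n^6\ell_i/B)+\sum_{c\text{ child of }v}(W-V)(c).$$

The blocks of the nodes of one level have total length at most $n\ell_h$. Hence $(W-V)(v_0)=O(hn^7\ell_h/B)$. Since $\ell_h$ is an integer, Lemma 4 applies with $d=1$. ∎

## 5 Evaluating the tree: a sampling approach

The height of the tree can be polynomial in $L$, so sampling several children at every level would take exponential time. Instead, we improve an upper bound on $V$ at all levels at once. Each round reduces the error by a constant factor and needs only random branches.

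Give a node $v=(C,J)$ the *size* $\mu(v)=|C|\cdot|J|$. For a child $c$ of $v$ let $\pi(c)=\mu(c)/\mu(v)$. Then $\sum_c\pi(c)\le1$. By Lemma 3(b) we also have $V\le8n^3\mu$.

A function $U$ is a *majorant* if $U(v)\ge F_v(U)$ for all $v$. This implies $U\ge V$. The *error* of $U$ is $\max_v(U(v)-V(v))/\mu(v)$.

### 5.1 One round reduces the error by a constant factor

Let $U$ be a majorant with error at most $\Delta$, and put $x=\Delta/6$. We lower $U$ everywhere by $x\mu$ and record the remaining slack, which may be negative:

$$\beta(v)=\frac{U(v)-x\mu(v)-F_v(U-x\mu)}{\mu(v)}.$$

From each node $o$ we add up these slacks along a branch, until their absolute values exhaust a budget $x$. Formally, on the subtree of $o$ define

$$\rho_o(o)=x,\qquad\rho_o(c)=\max(0,\ \rho_o(v)-|\beta(v)|)\quad\text{for each child $c$ of }v.$$

Let $\beta_o(v)$ be the point of $[-\rho_o(v),\rho_o(v)]$ nearest to $\beta(v)$, and let

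$$e_o(v)=\beta_o(v)+\sum_c\pi(c)\,e_o(c).$$

By induction, $|e_o(v)|\le\rho_o(v)\le x$. Finally, let $\delta(v)\in[0,x]$ be the maximum of $0$ and all $e_o(v)$, where $o$ ranges over $v$ and its ancestors.

**Lemma 8.** The function $U'=U-\delta\mu$ is a majorant with error at most $\frac{11}{12}\Delta$.

*Proof.* We first show that $U'$ is a majorant. If $\delta(v)=0$, then $F_v(U')\le F_v(U)\le U(v)=U'(v)$.

Otherwise $\delta(v)=e_o(v)>0$ for some $o$. Then $\beta(v)\ge-\rho_o(v)$, since in the opposite case $e_o(v)=-\rho_o(v)\le0$. Hence $\beta_o(v)\le\beta(v)$, and so $\delta(v)\le\beta(v)+\sum_c\pi(c)\delta(c)$. Using $\delta\le x$, we get

$$\begin{aligned}F_v(U')&\le F_v(U-x\mu)+\sum_c(x-\delta(c))\,\mu(c)\\&\le U(v)-\beta(v)\mu(v)-\sum_c\delta(c)\mu(c)\ \le\ U'(v).\end{aligned}$$

For the error, put $f(v)=\Delta-(U(v)-V(v))/\mu(v)\ge0$. Let $(r,A)$ attain $F_v(U-x\mu)$, and let $\kappa=1-\sum_{c\in A}\pi(c)\ge0$. Since $U$ is a majorant,

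$$\beta(v)+x\kappa=\Big(U(v)-r-\sum_{c\in A}U(c)\Big)\Big/\mu(v)\ \ge\ 0. \tag{3}$$

Combining this equality with $V(v)\ge r+\sum_{c\in A}V(c)$ and $\Delta=6x$ gives

$$f(v)\ge-\beta(v)+5x\kappa+\sum_{c\in A}\pi(c)f(c). \tag{4}$$

Fix $o$. We prove by induction from the leaves that, on the subtree of $o$,

$$f(v)\ge\rho_o(v)-2e_o(v). \tag{5}$$

Write $\beta,\rho,e$ for $\beta(v),\rho_o(v),e_o(v)$. There are three cases.

- If $\beta>\rho$, then $e=\rho$, and (5) follows from $f\ge0$.
- If $\beta<-\rho$, then $e=-\rho$. By (3) and (4), $f(v)\ge-6\beta\ge3\rho$, which is (5).
- If $|\beta|\le\rho$, then $\sum_c\pi(c)e_o(c)=e-\beta$. Omitting the children outside $A$ changes this sum by at most $x\kappa$. So the induction hypothesis gives
$$\sum_{c\in A}\pi(c)f(c)\ge(1-\kappa)(\rho-|\beta|)-2(e-\beta+x\kappa)\ge\rho-|\beta|-2e+2\beta-3x\kappa.$$
By (4), $f(v)\ge\rho-2e+(\beta-|\beta|+2x\kappa)$. The bracket is nonnegative by (3).

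Taking $v=o$ in (5) gives $f(o)+2\delta(o)\ge x$, and so $f(o)+\delta(o)\ge x/2$. The error of $U'$ at $o$ is $\Delta-f(o)-\delta(o)\le\frac{11}{12}\Delta$. ∎

### 5.2 The approximation scheme

**Theorem 3.** The period of a live, consistent, strongly connected net can be computed with relative error $\varepsilon$, with probability at least $2/3$, in time $2^{O(\varepsilon^{-1}\log^3(L/\varepsilon))}$.

*Proof.* Take $B=\lceil4Ln^7/\varepsilon\rceil$. For each class $\Gamma$ with $\tau^\Gamma\neq0$ we estimate $V(v_0)/\ell_h$ with error $\varepsilon$ and failure probability at most $1/(3R)$. By Lemma 6 and Proposition 1, the largest estimate then has relative error $O(\varepsilon)$, and we rescale $\varepsilon$. Since $\mu(v_0)=n\ell_h$, it suffices to evaluate at $v_0$ a majorant with error at most $\varepsilon/n$.

*The rounds.* Let $\operatorname{lev}(v)$ be the level of $v$. Every option of $v$ has $r\le V(v)\le8n^3\mu(v)$. So $U_0=8n^3\operatorname{lev}\cdot\mu$ is a majorant with error at most $\Delta_0=8n^3h$. Put $\Delta_k=(23/24)^k\Delta_0$.

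Suppose that $U_k$ is a majorant with error at most $\Delta_k$. Define $\delta$ and $U'$ from it as above, and let $\eta=\Delta_k/(72h)$. Given a function $\hat\delta$ with $|\hat\delta-\delta|\le\eta$, set

$$U_{k+1}=U_k-\hat\delta\mu+2\eta\operatorname{lev}\cdot\mu.$$

Then $U_{k+1}-U'$ lies between $(2\operatorname{lev}-1)\eta\mu$ and $(2\operatorname{lev}+1)\eta\mu$. Children are one level lower, so

$$F_v(U_{k+1})\le F_v(U')+(2\operatorname{lev}(v)-1)\eta\mu(v)\le U_{k+1}(v).$$

Thus $U_{k+1}$ is a majorant with error at most $\frac{11}{12}\Delta_k+3h\eta=\Delta_{k+1}$. After $k^*=O(\log(L/\varepsilon))$ rounds the error is at most $\varepsilon/n$.

*Computing $\beta$.* By (K2), a shortcut can be replaced by a path of weight $0$. So negative arguments of $F_v$ can be replaced by $0$, and Lemma 5 applies. A shortcut can also be expanded into an ordinary path, so by Lemmas 2 and 3(b) a $J$-path of the reduced graph has $O(n^3D)$ arcs of positive weight. Its weight is $O(\Delta_0)\mu(v)$. Hence, from the values of $U_k$ at $v$ and its children, we obtain $\beta(v)$ with error $\eta/(3h^2)$ in time polynomial in $LD/\varepsilon$.

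*Computing $\hat\delta$.* Descend from $v$ at random, moving to a child $c$ with probability $\pi(c)$ and stopping with the remaining probability. The sum of $\beta_o$ along the descent lies in $[-x,x]$ and has expectation $e_o(v)$. It depends on at most $h$ values of $\beta$. Their errors change each term by at most $\eta/(3h)$, and the sum by at most $\eta/3$.

We have $x/\eta=12h$, and there are at most $hD^h$ pairs $(o,v)$. Take $O(h^2\log(hD^hk^*R))$ independent descents for each pair. By Hoeffding's inequality [7] and a union bound, all empirical means are within $\eta/3$ of their expectations, except with probability $1/(3Rk^*)$. We round the means to multiples of $\eta/3$ and take maxima as in the definition of $\delta$. This gives $\hat\delta$.

*Evaluation on demand.* Assign independent random bits to each round and node. This defines every $U_k$ on the whole tree, and the analysis above applies to each round conditionally on the earlier ones. The algorithm computes only $U_{k^*}(v_0)$, recursively, and stores the values it meets. One value of $U_{k+1}$ needs $(LD/\varepsilon)^{O(1)}$ values of $U_k$ and as many further steps. The total time is $(LD/\varepsilon)^{O(k^*)}$. Since $\log D=O(\varepsilon^{-1}\log^2(L/\varepsilon))$, this is the claimed bound. ∎

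## 6 Conclusion

The throughput of a live synchronous dataflow graph can be approximated to any fixed accuracy in randomized quasi-polynomial time, although one iteration may be exponentially long. The marking equation alone gives the factor $|T|+1$, and its local form lets sampling remove the remaining error.

The general scheme is a complexity result, and we make no claim about its speed in practice. We have obtained polynomial time only for circuits and other nets of polynomial spread. We leave open whether all live nets admit a polynomial-time scheme, and whether randomness is needed.

## References

1. F. Baccelli, G. Cohen, G. J. Olsder, J.-P. Quadrat. *Synchronization and Linearity.* Wiley, 1992.
2. A. Benabid-Najjar, C. Hanen, O. Marchetti, A. Munier-Kordon. Periodic schedules for bounded timed weighted event graphs. *IEEE Trans. Automatic Control* 57, 2012.
3. E. Best, R. Devillers, P. Jančar, M. Ošťádal. Complexity of liveness in ring Petri nets and of halting in chip-firing on simple digraphs. arXiv:2610.23523, 2026.
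4. B. Bodin, A. Munier-Kordon, B. Dupont de Dinechin. Optimal and fast throughput evaluation of CSDF. *DAC*, 2016.
5. J. Campos, G. Chiola, M. Silva. Ergodicity and throughput bounds of Petri nets with unique consistent firing count vector. *IEEE Trans. Software Engineering* 17, 1991.
6. N. Chen, P. Glasserman. Additive and multiplicative duals for American option pricing. *Finance and Stochastics* 11, 2007.
7. D. Dubhashi, A. Panconesi. *Concentration of Measure for the Analysis of Randomized Algorithms.* Cambridge University Press, 2009.
8. A. H. Ghamarian et al. Throughput analysis of synchronous data flow graphs. *ACSD*, 2006.
9. D. A. Goldberg, Y. Chen. Beating the curse of dimensionality in options pricing and optimal stopping. arXiv:1807.02227, 2018.
10. R. Hassin. Approximation schemes for the restricted shortest path problem. *Mathematics of Operations Research* 17, 1992.
11. D. S. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32, 1985.
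12. E. A. Lee, D. G. Messerschmitt. Synchronous data flow. *Proc. IEEE* 75, 1987.
13. P. J. Meyer, J. Esparza, H. Völzer. Computing the concurrency threshold of sound free-choice workflow nets. *TACAS*, 2018.
14. M. Parnas, D. Ron. Approximating the minimum vertex cover in sublinear time and a connection to distributed algorithms. *Theoretical Computer Science* 381, 2007.
15. S. Sriram, S. S. Bhattacharyya. *Embedded Multiprocessors: Scheduling and Synchronization.* CRC Press, 2009.

## Appendix

**Proof of Lemma 5.** The extended graph is still monotone. A shortcut stays at one transition and raises the position, so it can be deleted from a path by lowering the tail of the next arc. Hence Lemma 1(a) remains true. After a shortcut at $t$ has been used, all later events of $t$ lie too high to use it again.

Round all weights down to multiples of $\eta/k$. A $J$-path loses at most $\eta$. A *state* is a pair $(t,i)$ with $0\le i\le kw/\eta$. For each state we compute the least position of an event of $t$ that is reachable from the entry with rounded weight $i\eta/k$.

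By monotonicity, a smaller position allows every continuation that a larger one allows. For a given tail, the least head along a place or shortcut is easy to compute. If a path meets a state twice, erasing the loop keeps its rounded weight and does not raise its final position. So Bellman–Ford relaxation finds all least positions in as many rounds as there are states.

Return $i\eta/k$ for the largest $i$ such that the least position of $(t_K,i)$ does not exceed the position of the exit. For $i>0$, raising the last head turns a witness into a $J$-path, so the answer is correct. ∎

**Proof of Lemma 7.** Replacing each shortcut by an optimal path of its child gives $F_v(W)\le W(v)$.

For the other inequality, let $v=(C,J)$ have core $K$, and let $\Pi$ be a $J$-path of duration $W(v)$. Write $s',\ell',S'$ for the parameters of level $i-1$. The cluster $C'$ of a child shares a place of positive duration with $K$. Since $S'\le s_i$, it follows that $C'\subseteq K$.

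A *segment* is a maximal nonempty subpath of $\Pi$ inside the cluster of a child. Every arc of positive duration is outer or lies in a segment. A segment that does not end $\Pi$ is followed by an outer arc whose tail is an event of $K$. Outer places have $g_p>S'$, so by Lemmas 2 and 3(b) there are $O(n^3\ell_i/S')$ segments.

Consider a segment $\Sigma$ of positive duration, in a cluster $C'$ with core $K'$. Let $y$ and $y'$ be the positions of its first and last events of $K'$. By (K3), all its events of $K'$ lie in $I=[y-ns',\,y'+ns']$.

Select the blocks of level $i-1$ contained in $J\cap[y+ns',\,y'-2ns')$. They are consecutive. If there are any, replace the part of $\Sigma$ between the two events by

1. a path in $K'$ to the entry of the first selected block,
2. the shortcuts of the selected blocks for $C'$, and
3. a path in $K'$ from the exit of the last selected block.

The two connecting paths exist by (K1) and (K2). Doing this for all segments gives a $J$-path of the reduced graph that keeps every outer arc of $\Pi$. Let $(r,A)$ be its option. By Lemma 5 no child is selected twice.

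The duration of $\Pi$ exceeds $r+\sum_{c\in A}W(c)$ by at most the sum of three terms.

- Arcs with tails outside $J$ contribute $O(n^4s_i)=O(n^4\ell_i/B)$, by Lemma 3(a,b).
- For each segment, the part of $I\cap J$ outside the selected blocks consists of at most two intervals, of total length at most $2\ell'+5ns'$. By Lemma 3(a) it contributes $O(n^3\ell')$. Over all segments this is $O(n^6\ell_i\ell'/S')=O(n^6\ell_i/B)$.
- For each selected block $J'$, Lemma 3(c) gives $\tau(\Sigma,J')\le W(C',J')+O(n^4s')$. There are at most $n\ell_i/\ell'$ children, so these errors total $O(n^5\ell_i/B)$.

Hence $W(v)\le F_v(W)+O(n^6\ell_i/B)$. ∎
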